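\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremIntro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption}{Assumption}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\fC}{\mathfrak C}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\br}{\mathbf r}
\newcommand{\bc}{\mathbf c}
\newcommand{\lC}{<_{\mathfrak C}}
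\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Attr}{\operatorname{Attr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\SM}{\mathrm{SM}}

\begin{document}

\title[The Chevalley--Monk formula for bow varieties]{A short proof of the Chevalley--Monk formula for bow varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wehrhan's formula for the action of tautological divisors on the stable basis of a type A bow variety, for every brane diagram and every chamber. When all red lines have charge one, the stable basis is a single orbit of a symmetric group, and the formula has to be checked on one element only. Integration along a flag bundle then gives the formula for arbitrary charges, with its signs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The \textit{stable envelopes} of Maulik and Okounkov~\cite{MO} attach an equivariant cohomology class to each torus fixed point of a suitable symplectic variety. These classes take the place of the Schubert basis, and the first question in the resulting Schubert calculus is how a divisor acts on them. For cotangent bundles of partial flag varieties the answer is due to Su~\cite{Su16}. Wehrhan~\cite{Weh} extended it to the type A \textit{bow varieties} of Cherkis and Nakajima--Takayama~\cite{NT}. Their fixed points are labeled by tie diagrams, or equivalently by $01$-matrices with prescribed row and column sums.

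The purpose of this article is to give a short proof of Wehrhan's theorem \cite[Theorem~10.4]{Weh} in its full generality. The precise statement is Theorem~\ref{thm:main}.

\begin{theoremIntro}[Chevalley--Monk formula]
For every tautological bundle $\xi_X$ on a bow variety, every chamber and every fixed point $D$, we have
\[
c_1(\xi_X)\cup\Stab(D)=c_1(\xi_X)|_D\cdot\Stab(D)+h\sum_{D'\in\SM_{D,X}}\sgn(D,D')\Stab(D').
\]
Here $h$ is the weight of the symplectic form, the matrices $D'$ arise from $D$ by switching a $2\times2$ submatrix, and the sign counts the entries $1$ enclosed in the two rows of this submatrix.
\end{theoremIntro}

The proof in~\cite{Weh}, the only one in this generality that we know of, uses orthogonality to reduce the formula to the localization coefficients of stable envelopes modulo $h^2$. These are extracted from the D5 resolution theorem of Botta and Rim\'anyi \cite[Theorem~6.13]{BR23}, Su's restriction formula~\cite{Su17} and an analysis of double cosets. Further comparison results deal with general chambers and with lines of charge zero. Danilenko~\cite{Dan} had earlier proved a formula of the same kind for resolved slices in affine Grassmannians, which in type A are special bow varieties. He also computes modulo $h^2$, by wall crossing and a recursion in rank one.

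We use none of these results, and we do not assume the formula in any special case. We identify stable envelopes by their localization coefficients at $h=0$, which the axioms prescribe (Lemma~\ref{lemma:recognition}). For a separated brane diagram the proof has three steps.
\begin{enumerate}[label=(\arabic*)]
\item The red lines of the diagram describe a partial flag. Replacing it by a complete flag gives a bow variety whose fixed points are words. Integration along a flag bundle sends each of its stable basis elements to zero or, up to an explicit sign, to a stable basis element of the original variety (Proposition~\ref{prop:push}).
\item The case of $\mathbb P^1$-bundles yields operators which permute the letters of these words and satisfy the degenerate affine Hecke relations (Proposition~\ref{prop:hecke}).
\item Suitably written, the formula for words is invariant under these operators. It is evident for the minimal fixed point, so it holds for all words (Proposition~\ref{prop:words}).
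\end{enumerate}
All chambers, and lines of charge zero, are covered at once. The passage to non-separated diagrams is by Hanany--Witten transition, as in~\cite{Weh}.

The ingredients have precedents. The correspondence in (1) is the NS5 resolution of Botta and Rim\'anyi~\cite{BR23}, and Proposition~\ref{prop:push} is a cohomological counterpart of their elliptic push-forward formula. We prove it directly. The operators in (2) are versions of those of Lusztig~\cite{Lus}, and such operators were applied to stable bases by Su~\cite{Su17} and Danilenko~\cite{Dan}. The compatibility of stable envelopes with Steinberg correspondences, and the idea behind Lemma~\ref{lemma:recognition}, go back to~\cite{MO}. The symmetry in (3) comes from Drinfeld's presentation of the degenerate affine Hecke algebra~\cite{Dri}. For flag varieties, Chevalley formulas are derived from Hecke algebra identities in~\cite{MNS}. Our contribution is the observation that these ideas combine into a direct proof for all bow varieties.

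\section{Bow varieties}\label{sec:bow}

In this section, we fix notation and list the foundational facts \ref{B1}--\ref{B4} that we use. The conventions are those of~\cite{Weh}.

\begin{convention}
Varieties are complex and cohomology has rational coefficients. We write characters of a torus additively and identify them with their first Chern classes. The restriction of a class $\gamma$ to a fixed point $p$ is denoted by $\gamma|_p$.
\end{convention}

\subsection{Construction}
A \textit{brane diagram} $\cD$ is a row of black lines $X_1,\dots,X_{M+N+1}$, with a red or a blue line between any two consecutive ones. Each black line $X$ carries a vector space $W_X=\C^{d_X}$, and the two outer spaces are zero. The red lines $V_1,\dots,V_M$ are numbered from right to left, and the blue lines $U_1,\dots,U_N$ from left to right. We write $Y^-$ and $Y^+$ for the left and right neighbors of a line $Y$, and $Y\triangleleft Y'$ if $Y$ lies to the left of $Y'$. The diagram is \textit{separated} if all red lines lie to the left of all blue lines.

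To a red line $V$ one attaches the space of pairs of maps $C_V\colon W_{V^+}\to W_{V^-}$ and $D_V\colon W_{V^-}\to W_{V^+}$. To a blue line $U$ one attaches the variety $\mathrm{tri}_U$ of tuples
\[
A_U\colon W_{U^+}\to W_{U^-},\quad B_U^\pm\in\operatorname{End}(W_{U^\pm}),\quad a_U\colon\C\to W_{U^-},\quad b_U\colon W_{U^+}\to\C
\]
which satisfy $B_U^-A_U-A_UB_U^++a_Ub_U=0$ and the open conditions (S1), (S2) of \cite[Section~2]{NT}. The form of these conditions plays no role below. The product $\widetilde{\mathcal M}$ of all these varieties is smooth and symplectic, and $\mathcal G=\prod_X\mathrm{GL}(W_X)$ acts on it with a moment map $m$. The $X$-component of $m$ is a sum of two terms. The line $X^+$ contributes $B_{X^+}^-$ or $-C_{X^+}D_{X^+}$, and the line $X^-$ contributes $-B^+_{X^-}$ or $D_{X^-}C_{X^-}$, according to their colors.

The \textit{bow variety} $\cC(\cD)$ is the GIT quotient of $m^{-1}(0)$ by $\mathcal G$ for the character $\prod_{X^-\text{ red}}\det(g_X)$. The following is shown in \cite[Section~2]{NT}; for the stability criterion see Proposition~2.8 there.

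\begin{enumerate}[label=(B\arabic*),series=facts]
\item\label{B1} Semistability and stability agree. A point of $m^{-1}(0)$ is stable if and only if there is no proper graded subspace $W'\subset\bigoplus_XW_X$ which is invariant under all maps $A,B,C,D$, contains the images of all $a_U$, and for which each $A_U$ induces an isomorphism $W_{U^+}/W'_{U^+}\to W_{U^-}/W'_{U^-}$. The stable locus is a principal $\mathcal G$-bundle over $\cC(\cD)$, and $\cC(\cD)$ is smooth and symplectic of dimension $\dim\widetilde{\mathcal M}-2\dim\mathcal G$.
\end{enumerate}

The space $W_X$ descends to the \textit{tautological bundle} $\xi_X$. The torus $\T=\A\times\C_h^\ast$, with $\A=(\C^\ast)^N$, acts by
\[
a_{U_j}\mapsto t_j^{-1}a_{U_j},\qquad b_{U_j}\mapsto ht_jb_{U_j},\qquad B_U^\pm\mapsto hB_U^\pm,\qquad C_V\mapsto hC_V,
\]
and fixes the remaining maps. The bundles $\xi_X$ are $\T$-equivariant, and $\A$ preserves the symplectic form. We have $H_\T^\ast(\mathrm{pt})=\mathbb Q[t_1,\dots,t_N,h]$, and $h^iE$ denotes the twist of a bundle $E$ by the character $ih$.

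\subsection{Torus fixed points}
The \textit{charges} of the colored lines are
\[
r_i=d_{V_i^+}-d_{V_i^-}+|\{j\mid U_j\triangleleft V_i\}|,\qquad c_j=d_{U_j^-}-d_{U_j^+}+|\{i\mid U_j\triangleleft V_i\}|.
\]
The tie diagrams $D$ of $\cD$ correspond bijectively to the $M\times N$ matrices $M(D)$ with entries in $\{0,1\}$, row sums $\br=(r_i)_i$ and column sums $\bc=(c_j)_j$. We only use these matrices. As in~\cite{Weh}, all brane diagrams are assumed to be \textit{admissible}, that is, at least one such matrix exists.

\begin{enumerate}[resume*=facts]
\item\label{B2} The $\T$-fixed points of $\cC(\cD)$ are labeled by the tie diagrams (\cite[Theorem~A.5]{Nak18}, \cite[Section~4]{RS}). They are also the fixed points of every cocharacter of $\A$ with pairwise distinct components. Their tangent weights have the form $t_a-t_b+mh$ with $a\ne b$ and $m\in\mathbb Z$ (\cite[Theorem~4.14, Corollary~4.15]{SW}, see also~\cite{FS}).
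\item\label{B3} If $\cD$ is separated, then the fibers of the tautological bundles at a fixed point $D$ have the following weights \cite[Theorem~4.10]{RS}:
\begin{align*}
\xi_{U_k^-}&\colon\quad t_j-mh, && k\le j\le N,\quad 0\le m<c_j,\\
h^i\xi_{V_i^-}&\colon\quad t_j-mh, && 1\le j\le N,\quad 0\le m<\textstyle\sum_{l>i}M(D)_{l,j}.
\end{align*}
\end{enumerate}

Let $H_\T^\ast(\cC(\cD))_{\mathrm{loc}}$ be obtained by inverting all nonzero linear forms in $t_1,\dots,t_N,h$. By the localization theorem, restriction identifies it with the corresponding ring of the fixed point set.

\subsection{Hanany--Witten transition}
Suppose that $X_k^-=U_j$ is blue and $X_k^+$ is red. Let $\cD'$ be obtained by exchanging these two lines and replacing $d_{X_k}$ by $d_{X_{k-1}}+d_{X_{k+1}}+1-d_{X_k}$. This is an admissible diagram with the same charges. Write $\xi_l$ and $\xi_l'$ for the bundles of the $l$-th black lines of $\cD$ and $\cD'$. By \cite[Proposition~7.1]{NT} and \cite[Theorem~3.9, Section~4.7]{RS}, we have:

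\begin{enumerate}[resume*=facts]
\item\label{B4} There is an isomorphism $\Phi\colon\cC(\cD)\to\cC(\cD')$ which is equivariant for the automorphism of $\T$ that multiplies $t_j$ by $h$. It preserves the matrices of the fixed points. Moreover, $\Phi^\ast\xi_l'\cong\xi_l$ for $l\ne k$, and
\[
c_1(\xi_k)+\Phi^\ast c_1(\xi_k')-c_1(\xi_{k-1})-c_1(\xi_{k+1})\in H_\T^2(\mathrm{pt}).
\]
\end{enumerate}

\section{Stable envelopes}

In this section, we recall the axioms of the stable basis and derive a criterion for recognizing its elements. Let $\cC$ be a bow variety of dimension $d$.

\subsection{Definition}
Fix a \textit{chamber} $\fC$, that is, a connected component of the complement of the hyperplanes $t_a=t_b$ in the real cocharacter space of $\A$. We write $a\lC b$ if $t_a<t_b$ on $\fC$, and then call $t_a-t_b$ a \textit{negative root}.

Choose a cocharacter $\sigma\in\fC$. For a fixed point $p$, let $T_p^-\subset T_p\cC$ be the sum of the weight spaces on which $\sigma$ is negative, and put
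\[
\Attr(p)=\{x\in\cC\mid\lim_{t\to0}\sigma(t).x=p\}.
\]
This is a locally closed affine space. Its dimension is $d/2$, since $\sigma$ preserves the symplectic form and has isolated fixed points. The relations $q\in\overline{\Attr(p)}$ generate a partial order $q\preceq p$, and $\Attr^f(p)=\bigcup_{q\preceq p}\Attr(q)$ is closed, see \cite[Section~3.2]{MO}.

\begin{theorem}[{\cite[Theorem~3.3.4]{MO}, see also \cite{SW}}]\label{thm:stab}
There are unique classes $\Stab(p)=\Stab_\fC(p)\in H_\T^d(\cC)$, for $p\in\cC^\T$, such that
\begin{enumerate}[label=(\roman*)]
\item $\Stab(p)|_p=e_\T(T_p^-)$,
\item $\Stab(p)$ is supported on $\Attr^f(p)$,
\item $\Stab(p)|_q$ is divisible by $h$ for $q\prec p$.
\end{enumerate}
\end{theorem}

The matrix $(\Stab(p)|_q)_{p,q}$ is triangular, and its diagonal entries become invertible after localization. Hence the $\Stab(p)$ form a basis of $H_\T^\ast(\cC)_{\mathrm{loc}}$, and for every class $\gamma$,
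\begin{equation}\label{eq:diagonal}
\text{the coefficient of $\Stab(p)$ in $\gamma\cup\Stab(p)$ equals $\gamma|_p$.}
\end{equation}

\subsection{Recognizing stable basis elements}
Let $\cC^+=\bigcup_p\Attr^f(p)$. This is the closed set of all points which have a limit under $\sigma(t)$ as $t\to0$. We put
\[
\cL(\cC)=\{\gamma\in H_\T^d(\cC)\mid\gamma\text{ is supported on }\cC^+\}.
\]
For a class $\gamma$, let $\overline\gamma(p)\in\mathbb Q[t_1,\dots,t_N]$ be the value of $\gamma|_p$ at $h=0$. Call a rational function \textit{monic} if it is a product of integer powers of negative roots. The monic functions form a group. By unique factorization, its only constant element is $1$.

\begin{lemma}[Recognition]\label{lemma:recognition}
Let $\gamma\in\cL(\cC)$.
\begin{enumerate}[label=(\roman*)]
\item We have $\gamma=0$ if and only if $\overline\gamma(q)=0$ for all $q$.
\item We have $\gamma=\Stab(p)$ if and only if $\overline\gamma(p)$ is monic and $\overline\gamma(q)=0$ for all $q\ne p$.
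\end{enumerate}
\end{lemma}

\begin{proof}
The space $\cL(\cC)$ is the image of $H_\T^d(\cC,\cC\setminus\cC^+)$. As $\cC^+$ has pure dimension $d/2$, this group is the top equivariant Borel--Moore homology of $\cC^+$. It is spanned over $\mathbb Q$ by the classes of the irreducible components $\overline{\Attr(q)}$. Thus $\dim_{\mathbb Q}\cL(\cC)\le|\cC^\T|$, and the linearly independent classes $\Stab(q)\in\cL(\cC)$ form a $\mathbb Q$-basis.

Write $\gamma=\sum_qa_q\Stab(q)$ with $a_q\in\mathbb Q$. The axioms give $\overline\gamma(q)=a_qe_\A(T_q^-)$, and $e_\A(T_q^-)$ is monic by \ref{B2}. So $\overline\gamma(q)$ vanishes exactly if $a_q=0$, and it is monic exactly if $a_q=1$.
\end{proof}

\section{Flag bundles and the symmetric group}\label{sec:flags}

In this section, we compare the stable bases of separated bow varieties which share the same blue part.

\begin{assumption}
We fix $\bc=(c_1,\dots,c_N)$ with at least two nonzero entries and put $n=\sum_jc_j$. We write $\cC_\br$ for the bow variety of the admissible separated diagram with charges $\br$ and $\bc$, and we set $R_i=r_1+\dots+r_i$. Zero entries in $\br$ and $\bc$ are allowed.
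\end{assumption}

\subsection{The red lines as a flag}
Let $\mathcal Y\subset\prod_j\mathrm{tri}_{U_j}$ be defined by the equations $B_{U_j}^+=B_{U_{j+1}}^-$, and let $G=\prod_j\mathrm{GL}(W_{U_j^-})$. Both depend only on $\bc$. Each $y\in\mathcal Y$ provides an endomorphism $B=B_{U_1}^-$ of $W_{U_1^-}=\C^n$. The next lemma is the usual quiver description of cotangent bundles of flag varieties \cite[Section~7]{Nak94}; for bow varieties see also~\cite{Ji}. Subspaces in a flag are always indexed by their dimension.

\begin{lemma}\label{lemma:flags}
There is a $\T$-equivariant isomorphism
\[
\cC_\br\cong\{(y,\;0=F_{R_0}\subset\dots\subset F_{R_M}=\C^n)\mid y\in\mathcal Y,\ BF_{R_i}\subset F_{R_{i-1}}\text{ for all }i\}/G,
\]
where $\T$ acts on $y$ only. If $\cF_{R_i}$ denotes the bundle induced by $F_{R_i}$, then $\cF_n=\xi_{U_1^-}$ and $\cF_n/\cF_{R_i}\cong h^i\xi_{V_i^-}$.
\end{lemma}

\begin{proof}
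Write $C_i,D_i$ for the maps at $V_i$, and put $Q_i=C_i\cdots C_1$ and $Q_0=\mathrm{id}$. The moment map equations that are not part of the definition of $\mathcal Y$ are $D_1C_1=-B$ and $D_{i+1}C_{i+1}=C_iD_i$. By induction, they give
\begin{equation}\label{eq:DQ}
D_iQ_i=-Q_{i-1}B.
\end{equation}
Since the last space of the diagram is zero, a subspace $W'$ as in \ref{B1} contains $W_X$ for all $X$ to the right of $V_1$. It therefore contains the images of the $Q_i$. By \eqref{eq:DQ}, these spaces together already form an invariant subspace. So a point is stable if and only if all $Q_i$ are surjective.

In this case $F_{R_i}=\ker Q_i$ has dimension $R_i$, and $BF_{R_i}\subset F_{R_{i-1}}$ by \eqref{eq:DQ}. Conversely, given such a flag, identify $W_{V_i^-}$ with $\C^n/F_{R_i}$, let $C_i$ be the projection, and let $D_i$ be induced by $-B$. These constructions work in families and are mutually inverse up to the action of $\prod_i\mathrm{GL}(W_{V_i^-})$. The twist by $h^i$ appears because $\C_h^\ast$ scales $Q_i$ with weight $i$.
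\end{proof}

Let $\tC=\cC_{(1,\dots,1)}$ be the variety with complete flags. Each row of the matrix of a fixed point of $\tC$ has a single entry $1$. We record its column and thus identify the fixed points with the \textit{words} $w=w_1\cdots w_n$ in which each letter $j$ occurs $c_j$ times. The group $S_n$ acts transitively on these words by $(u.w)_{u(k)}=w_k$. We write $s_k=(k,k+1)$. For the classes $x_k=c_1(\cF_k/\cF_{k-1})$, Lemma~\ref{lemma:flags} and \ref{B3} give
\begin{equation}\label{eq:xk}
x_k|_w=t_{w_k}-h\cdot|\{l>k\mid w_l=w_k\}|.
\end{equation}

\subsection{Integration along a flag bundle}
Let $Z_\br\subset\tC$ be the closed subscheme on which $BF_{R_i}\subset F_{R_{i-1}}$ for all $i$. Forgetting the other subspaces gives a correspondence
\[
\tC\xleftarrow{\ \ \iota\ \ }Z_\br\xrightarrow{\ \ \pi\ \ }\cC_\br.
\]
Every complete flag which refines a partial flag as in Lemma~\ref{lemma:flags} satisfies $BF_k\subset F_{k-1}$ for all $k$. Hence $\pi$ is the bundle of complete flags in the subquotients $\cF_{R_i}/\cF_{R_{i-1}}$. In particular, $Z_\br$ is smooth, and $\pi$ is smooth and projective of relative dimension $e=\sum_i\binom{r_i}2$.

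\begin{lemma}\label{lemma:support}
The codimension of $Z_\br$ in $\tC$ is $e$. Moreover, $\pi_\ast\iota^\ast$ maps $\cL(\tC)$ to $\cL(\cC_\br)$, and $\iota_\ast\pi^\ast$ maps $\cL(\cC_\br)$ to $\cL(\tC)$.
\end{lemma}

\begin{proof}
In the dimension formula of \ref{B1}, the part which depends on $\br$ is
\[
2\sum_{i=1}^M(n-R_{i-1})(n-R_i)-2\sum_{i=1}^M(n-R_i)^2=n^2-\sum_{i=1}^Mr_i^2.
\]
Thus $\dim\tC=\dim\cC_\br+2e$. This gives the codimension and shows that both maps have the right degree. As $\iota$ and $\pi$ are proper and equivariant, a point of $Z_\br$ has a limit under $\sigma$ if and only if its image under either map has one. So $\iota^{-1}(\tC^+)=\pi^{-1}(\cC_\br^+)$, and both maps respect the support condition.
\end{proof}

Cut each word into consecutive \textit{blocks} of lengths $r_1,\dots,r_M$. We call a word \textit{regular} if no block contains a letter twice. By \ref{B3}, the $\A$-weights of $\cF_{R_i}/\cF_{R_{i-1}}$ at a fixed point $D$ of $\cC_\br$ are the $t_j$ with $M(D)_{i,j}=1$. They are pairwise distinct, so the fixed points in $\pi^{-1}(D)$ correspond to their orderings. Therefore a word $w$ lies in $Z_\br$ if and only if it is regular. In this case, row $i$ of the matrix of $\pi(w)$ has its entries $1$ in the columns given by the letters of block $i$.

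The relative tangent bundle of $\pi$ has Euler class $\Delta=\prod(x_l-x_k)$, where the product runs over all positions $k<l$ in a common block. Localization on the fiber $\pi^{-1}(D)$ gives
\begin{equation}\label{eq:integration}
(\pi_\ast\iota^\ast\gamma)|_D=\sum_{v\text{ regular},\ \pi(v)=D}\frac{\gamma|_v}{\Delta|_v},\qquad\text{for }\gamma\in H_\T^\ast(\tC).
\end{equation}
Let $\inc(w)$ be the number of pairs $k<l$ in a common block with $w_k\lC w_l$.

\begin{prop}\label{prop:push}
For every word $w$, we have
\[
\pi_\ast\iota^\ast\Stab(w)=\begin{cases}(-1)^{\inc(w)}\Stab(\pi(w))&\text{if $w$ is regular,}\\0&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
The class $\beta=\pi_\ast\iota^\ast\Stab(w)$ lies in $\cL(\cC_\br)$ by Lemma~\ref{lemma:support}. For regular $v$, the polynomial $\overline\Delta(v)=\prod(t_{v_l}-t_{v_k})$ is $(-1)^{\inc(v)}$ times a monic one. In particular, we may put $h=0$ in \eqref{eq:integration}. For $\gamma=\Stab(w)$, all terms with $v\ne w$ then vanish. So $\overline\beta(D)=0$ unless $w$ is regular and $D=\pi(w)$, in which case $(-1)^{\inc(w)}\overline\beta(D)$ is monic. Now apply Lemma~\ref{lemma:recognition}.
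\end{proof}

\subsection{The symmetric group action}
For $1\le k<n$, take $\br=(1,\dots,1,2,1,\dots,1)$ with the entry $2$ in position $k$. This choice is admissible, because our assumption on $\bc$ provides a word with $w_k\ne w_{k+1}$. Write $Z_k$ for the corresponding $\mathbb P^1$-bundle $Z_\br$, and define an $H_\T^\ast(\mathrm{pt})$-linear operator on $H_\T^\ast(\tC)$ by
\[
\tau_k=\mathrm{id}+\iota_\ast\pi^\ast\pi_\ast\iota^\ast.
\]

\begin{prop}\label{prop:hecke}
The following holds:
\begin{enumerate}[label=(\roman*)]
\item\label{item:permute} $\tau_k\Stab(w)=\Stab(s_k.w)$ for all words $w$.
\item\label{item:relations} As operators on $H_\T^\ast(\tC)_{\mathrm{loc}}$, we have $\tau_kx_k=x_{k+1}\tau_k-h$, and $\tau_kx_l=x_l\tau_k$ for $l\ne k,k+1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v$ be a word and $\alpha=(x_{k+1}-x_k)|_v$. We claim that
\begin{equation}\label{eq:tau}
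(\tau_k\gamma)|_v=\gamma|_{s_k.v}+\frac h\alpha\bigl(\gamma|_v-\gamma|_{s_k.v}\bigr).
\end{equation}
If $v_k=v_{k+1}$, then $v\notin Z_k$ and $s_k.v=v$, while $\alpha=h$ by \eqref{eq:xk}. So both sides equal $\gamma|_v$. If $v_k\ne v_{k+1}$, then $v$ and $s_k.v$ are the two fixed points of a fiber of $Z_k$. By \eqref{eq:xk}, passing from $v$ to $s_k.v$ exchanges the values of $x_k$ and $x_{k+1}$ and preserves those of the other $x_l$. The divisor $Z_k$ is the zero scheme of the map $\cF_{k+1}/\cF_k\to h(\cF_k/\cF_{k-1})$ induced by $B$, so its normal weight at $v$ is $h-\alpha$. Hence \eqref{eq:integration} gives
\[
(\tau_k\gamma)|_v=\gamma|_v+(h-\alpha)\frac{\gamma|_v-\gamma|_{s_k.v}}\alpha,
\]
which is \eqref{eq:tau}.

In both cases we obtain $\overline{\tau_k\gamma}(v)=\overline\gamma(s_k.v)$; in the second case we use that $\alpha$ is nonzero at $h=0$. By Lemma~\ref{lemma:support}, $\tau_k$ preserves $\cL(\tC)$. So \ref{item:permute} follows from Lemma~\ref{lemma:recognition}.

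We check \ref{item:relations} at each word $v$. The second relation holds because $x_l|_{s_k.v}=x_l|_v$. If $v_k=v_{k+1}$, the first relation is the equality $\alpha=h$. Otherwise, \eqref{eq:tau} gives
\[
(\tau_k(x_k\gamma))|_v-(x_{k+1}\tau_k\gamma)|_v=\frac h\alpha\,(x_k-x_{k+1})|_v\cdot\gamma|_v=-h\,\gamma|_v.\qedhere
\]
\end{proof}

\section{The Chevalley--Monk formula}

In this section, we state the formula precisely. We then prove it for $\tC$, for separated diagrams, and finally for all diagrams.

\subsection{Simple moves and their signs}
Let $\cD$ be any admissible brane diagram and $X$ a black line. Let $i$ be the number of red lines to the right of $X$.

\begin{definition}\label{def:moves}
For a fixed point $D$, consider rows $i_1\le i<i_2$ and columns $j_1\lC j_2$ such that
\[
M(D)_{i_1,j_1}=M(D)_{i_2,j_2}=1,\qquad M(D)_{i_1,j_2}=M(D)_{i_2,j_1}=0.
\]
Exchanging $0$ and $1$ in these four entries gives the matrix of a fixed point $D'$, and is called a \textit{simple move}. The set of all $D'$ obtained in this way is denoted by $\SM_{D,X}$. The \textit{sign} of the move is $\sgn(D,D')=(-1)^{n_1+n_2}$, where
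\[
n_1=\sum_{j_1\lC j\lC j_2}M(D)_{i_1,j},\qquad n_2=\sum_{j_1\lC j\lC j_2}M(D)_{i_2,j}.
\]
\end{definition}

\begin{theorem}[{\cite[Theorem~10.4]{Weh}}]\label{thm:main}
For every chamber $\fC$, every black line $X$ and every fixed point $D$, we have in $H_\T^\ast(\cC(\cD))_{\mathrm{loc}}$
\[
c_1(\xi_X)\cup\Stab_\fC(D)=c_1(\xi_X)|_D\cdot\Stab_\fC(D)+h\sum_{D'\in\SM_{D,X}}\sgn(D,D')\Stab_\fC(D').
\]
\end{theorem}

\begin{remark}
If $\fC=z^{-1}.\fC_-$, with $z\in S_N$ and $\fC_-=\{t_1<\dots<t_N\}$, then $a\lC b$ means $z(a)<z(b)$. So Definition~\ref{def:moves} describes the $z$-twisted simple moves and signs of~\cite{Weh}. The condition $i_1\le i<i_2$ says that $V_{i_2}\triangleleft X\triangleleft V_{i_1}$. This is the condition of \cite[Section~9.1]{Weh}, and the row condition in \cite[Section~10.1]{Weh} has to be read in the same way.
\end{remark}

\subsection{The formula for complete flags}
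We return to the setting of Section~\ref{sec:flags}.

\begin{prop}\label{prop:words}
Let $0\le R\le n$ and $\lambda=x_{R+1}+\dots+x_n$. For every word $w$, we have in $H_\T^\ast(\tC)_{\mathrm{loc}}$
\begin{equation}\label{eq:words}
\lambda\cup\Stab(w)=\lambda|_w\cdot\Stab(w)+h\sum_{\substack{k\le R<l\\ w_k\lC w_l}}\Stab((k,l).w).
\end{equation}
\end{prop}

\begin{proof}
Let $S_n$ act linearly on $H_\T^\ast(\tC)_{\mathrm{loc}}$ by $u\Stab(w)=\Stab(u.w)$. By Proposition~\ref{prop:hecke}, $s_k$ acts as $\tau_k$. Consider the operators
\[
y_k=x_k+h\sum_{l>k}(k,l),\qquad k=1,\dots,n.
\]
We have $s_kx_ks_k=x_{k+1}-hs_k$ and $s_k\bigl(\sum_{l>k}(k,l)\bigr)s_k=s_k+\sum_{l>k+1}(k+1,l)$. Hence $s_ky_ks_k=y_{k+1}$. Moreover, $s_k$ commutes with $y_l$ for $l\ne k,k+1$. Thus $uy_ku^{-1}=y_{u(k)}$ for all $u\in S_n$. We claim that
\begin{equation}\label{eq:symmetric}
y_k\Stab(w)=t_{w_k}\Stab(w)+h\sum_{l:\ w_l\lC w_k}\Stab((k,l).w)\qquad\text{for all }k.
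\end{equation}
Applying $u$ turns this identity for $(k,w)$ into the identity for $(u(k),u.w)$. So it suffices to prove it for one word.

Let $w$ be minimal with respect to $\preceq$. Suppose that $w_k\lC w_{k+1}$ for some $k$. The fiber of $Z_k$ through $w$ is a projective line whose tangent $\A$-weight at $w$ is $t_{w_{k+1}}-t_{w_k}$. This weight is positive on $\fC$, so the line lies in $\overline{\Attr(w)}$ and $s_k.w\prec w$, a contradiction. Hence $w$ is weakly decreasing for $\lC$.

By minimality, $\Stab(w)$ vanishes at all other fixed points, so $x_k\Stab(w)=x_k|_w\Stab(w)$. In $y_k\Stab(w)$, the transpositions $(k,l)$ with $l>k$ and $w_l=w_k$ fix $w$ and cancel the $h$-term of \eqref{eq:xk}. The remaining $l>k$ are exactly the positions with $w_l\lC w_k$. This proves \eqref{eq:symmetric}.

Now let $w$ be arbitrary. Summing \eqref{eq:symmetric} over $k>R$ gives
\[
\lambda\cup\Stab(w)=\sum_{k>R}\Bigl(t_{w_k}+h\sum_{l:\ w_l\lC w_k}(k,l)-h\sum_{l>k}(k,l)\Bigr)\Stab(w).
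\]
By \eqref{eq:xk}, the terms $t_{w_k}$ and the transpositions of equal letters add up to $\lambda|_w\Stab(w)$. A transposition of distinct letters in two positions greater than $R$ occurs once with each sign. What remains is the sum in \eqref{eq:words}.
\end{proof}

\subsection{The separated case}

\begin{proof}[Proof of Theorem~\ref{thm:main} for separated $\cD$]
If at most one $c_j$ is nonzero, there is a single fixed point and nothing to prove. So we may use Section~\ref{sec:flags}, with $\cC(\cD)=\cC_\br$. If $X$ lies to the right of $V_1$, then $\SM_{D,X}$ is empty, and $c_1(\xi_X)$ acts as a scalar because its restrictions do not depend on the fixed point, by \ref{B3}.

Let $X=V_i^-$. Twisting $\xi_X$ by a character does not affect the assertion, so we may replace it by $\cF_n/\cF_{R_i}$. For $R=R_i$, we have $\pi^\ast c_1(\cF_n/\cF_{R_i})=\iota^\ast\lambda$. Let $w$ be the regular word with $\pi(w)=D$ whose blocks are decreasing for $\lC$, so that $\inc(w)=0$. Apply $\pi_\ast\iota^\ast$ to \eqref{eq:words}. The projection formula and Proposition~\ref{prop:push} yield
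\[
\bigl(c_1(\xi_X)-c_1(\xi_X)|_D\bigr)\cup\Stab(D)=h\sum_v(-1)^{\inc(v)}\Stab(\pi(v)),
\]
where $v$ runs over the regular words of the form $(k,l).w$ with $k\le R_i<l$ and $w_k\lC w_l$.

Let $k$ and $l$ lie in the blocks $i_1$ and $i_2$, and put $j_1=w_k$ and $j_2=w_l$. The pairs $(k,l)$ with $k\le R_i<l$ and $w_k\lC w_l$ correspond in this way to the choices of $i_1\le i<i_2$ and $j_1\lC j_2$ with $M(D)_{i_1,j_1}=M(D)_{i_2,j_2}=1$. The word $v=(k,l).w$ is regular if and only if $M(D)_{i_1,j_2}=M(D)_{i_2,j_1}=0$, and then $\pi(v)$ is the result of the corresponding simple move. So $v\mapsto\pi(v)$ is a bijection onto $\SM_{D,X}$.

Finally, the blocks of $w$ are decreasing. Hence every pair counted by $\inc(v)$ consists of one of the two moved letters and a letter of its new block which lies strictly between $j_1$ and $j_2$ for $\lC$, and all such pairs are counted. Therefore $\inc(v)=n_1+n_2$.
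\end{proof}

\begin{example}
Take $\br=\bc=(1,1,2,1)$, the chamber $\fC_-$ and $X=V_2^-$. Let $D$ be given by the word $3|1|42|3$, where bars separate the blocks. The sum in \eqref{eq:words} for $R=2$ runs over
\[
3|3|42|1,\qquad 3|2|41|3,\qquad 3|4|12|3,\qquad 4|1|32|3.
\]
All four words are regular, and only the third has an increasing pair within a block. The signs are therefore $+,+,-,+$, in agreement with \cite[Example~9.5]{Weh}.
\end{example}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:diagonal}, only the off-diagonal part of the matrix of $c_1(\xi_X)$ in the stable basis is in question. Let $\Omega_i$ be the off-diagonal part asserted by the theorem for a black line with $i$ red lines to its right. We index its entries by $01$-matrices. Then $\Omega_i$ depends only on $i$, the chamber and the charges, and its entries lie in $\{0,\pm h\}$.

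We use induction on the number of pairs of a blue line and a red line to its right. If there is no such pair, $\cD$ is separated. Otherwise there is a black line $X_k$ with $X_k^-$ blue and $X_k^+=V_i$ red, and the theorem holds for the diagram $\cD'$ of \ref{B4}. The isomorphism $\Phi$ is $\A$-equivariant and satisfies $\Phi^\ast h=h$. So $\Phi^\ast$ preserves the three conditions of Theorem~\ref{thm:stab} and matches the stable bases. This proves the formula for $\xi_l$ with $l\ne k$.

In $\cD'$, the black lines with indices $k-1$, $k$, $k+1$ have $i$, $i-1$, $i-1$ red lines to their right. By \ref{B4}, the off-diagonal part of $c_1(\xi_k)$ is therefore $\Omega_i+\Omega_{i-1}-\Omega_{i-1}=\Omega_i$, as required.
\end{proof}

\end{document}
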